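\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\se}{\sqrt{\varepsilon}}
\newcommand{\vf}{\varphi}
\DeclareMathOperator{\meas}{meas}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\begin{document}

\title[Destruction of invariant tori in averaging]{A mechanism for the destruction of invariant tori in multi-frequency averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A basic principle of the averaging method says that a hyperbolic limit cycle of the averaged system gives rise to an invariant torus of the original system. It is a theorem when there is one fast angle. We show that it fails generically, for all small values of the perturbation parameter, when there are two or more fast angles whose frequencies depend on the slow variables: not even a topological torus survives. We also describe what takes its place. For almost every frequency map and a generic perturbation, either orbits are carried away along a resonance, or there is an attractor which is not locally connected, has codimension one in the phase space, and has positive entropy. The results are applied to an explicit pair of coupled rotators.
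\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

After equilibria and periodic orbits, tori are the simplest compact invariant manifolds of a differential equation, and the \emph{averaging method} is one of the few analytical tools for finding them. The underlying principle is that a hyperbolic limit cycle of the averaged system signals an invariant torus of the original one.

This principle goes back to Bogoliubov and Mitropolsky \cite{BM} and to Hale \cite{Hale}. Pereira, Novaes, and C\^andido \cite{PNC}, adapting a method of Chicone and Liu \cite{CL}, extended it to higher order averaging in the plane and proved that the torus is normally hyperbolic. Novaes and Pereira then treated limit cycles in any dimension \cite{NP1} and normally hyperbolic tori of the averaged system \cite{NP2}. These recent works concern a single fast angle.

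Here we ask whether the principle holds for a general perturbation of an integrable system,
\begin{equation}\label{eq:main}
\dot x=\e\big(g(x)+F(x,\vf)\big)+\e^2R(x,\vf,\e),\qquad
\dot\vf=\omega(x)+\e S(x,\vf,\e),
\end{equation}
and we show that it does not. In \eqref{eq:main}, $x$ belongs to a closed ball $D\subset\R^m$ and $\vf\in\T^n=\R^n/2\pi\Z^n$. The maps $g$ and $\omega$ are smooth, and $R,S$ are of class $C^r$, with $r\ge 2n+5$. The term $F$ belongs to the Banach space $\F$ of $C^r$ maps $D\times\T^n\to\R^m$ with zero mean in $\vf$.

\subsection{The averaging method with several fast angles}
The \emph{averaged system} of \eqref{eq:main} is $x'=g(x)$. Throughout the paper, $g$ is fixed and has an attracting hyperbolic limit cycle $\gamma(t)$ of period $T$. When $n=1$, one can take $\vf$ as the time and obtain the following result.

\begin{theorem}[{\cite[Theorem A]{NP1}}]\label{thm:one}
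Let $n=1$ and $\omega\neq0$ on $\gamma$. There is a neighborhood $U$ of $\gamma$ such that, for small $\e>0$, system \eqref{eq:main} has a unique invariant torus in $U\times\T^1$. This torus is attracting and converges to $\gamma\times\T^1$ as $\e\to0$.
\end{theorem}

There are similar results for quasi-periodic forcing \cite{Hale}, and for frequencies that are prescribed functions of the slow time \cite{SP}. If $n\ge2$ and $\omega$ depends on $x$, however, then $\gamma$ typically crosses a dense set of \emph{resonances} $k\cdot\omega(x)=0$, $k\in\Z^n\setminus\{0\}$. Since the work of Arnold \cite{Ar} and Neishtadt (see \cite{Ne}), it is known that a solution crossing a resonance is either \emph{scattered}, by an amount of order $\se$, or \emph{captured}. Repeated scattering is a well-known source of chaos (see, for instance, \cite{VNM}), and Dolgopyat \cite{Do} proved limit theorems for it in systems with periodic fast motion.

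Chaos alone does not settle the question. Flows on $\T^3$ can be chaotic \cite{NRT}, and an attracting torus can survive as a nowhere differentiable manifold \cite{KMY}. An obstruction of a topological nature is needed.

\subsection{Main results}
Let $U$ be a tubular neighborhood of $\gamma$. An \emph{essential torus} in $U\times\T^n$ is a topologically embedded $(n+1)$-torus whose projection onto $\gamma\times\T^n$ has non-zero degree. It need not be smooth, attracting, or a graph. The pair $(\omega,F)$ is \emph{torus-free} if there is $U$ such that, for all $R,S$ and all sufficiently small $\e>0$, system \eqref{eq:main} has no invariant essential torus in $U\times\T^n$.

Set $a(t)=\omega(\gamma(t))$ and consider the variational system
\begin{equation}\label{eq:var}
\xi'=Dg(\gamma(t))\,\xi,\qquad \Phi'=D\omega(\gamma(t))\,\xi,
\end{equation}
of which $(\gamma',a)$ is a solution. We use two conditions on the frequency map.
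\begin{itemize}
\item[{\bf H1.}] For each $t$, the group $\{k\in\Z^n:k\cdot a(t)=0\}$ has rank at most one. Moreover, there is $C_0$ such that, for all $k\in\Z^n\setminus\{0\}$ and $u>0$,
\[
\meas\{t\in[0,T]:|k\cdot a(t)|\le u\}\le C_0|k|^nu.
\]
\item[{\bf H2.}] There is an open interval $J$ such that, on every subinterval of $J$, the vectors $a(t)$ span $\R^n$, and the only solutions of \eqref{eq:var} with $\Phi(t)\in\R\,a(t)$ throughout the subinterval are the multiples of $(\gamma',a)$.
\end{itemize}
Both hold for almost every $\omega$, in the sense of Lemma \ref{lem:typical}. The second part of {\bf H2} says that displacements transversal to $\gamma$ are felt by the resonant phases.

\begin{mtheorem}\label{thmA}
Let $m,n\ge2$.
\begin{itemize}
\item[(a)] Among the pairs $(\omega,F)$ with $\omega_1>0$ on $\gamma$, the torus-free ones contain a $C^r$-open and dense set.
\item[(b)] Let $m=2$ and let $\omega$ satisfy {\bf H1} and {\bf H2}. Then $(\omega,F)$ is torus-free for all $F$ in an open and dense subset of $\F$.
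\end{itemize}
\end{mtheorem}

Part (a) is the softer statement. It is obtained by moving $\omega$ until $\gamma$ is almost tangent to a resonance, which forces capture. In part (b), $\omega$ is fixed and typical, and no capture occurs when $F$ is small. The next result describes the dynamics for such $\omega$, in every dimension.

\begin{mtheorem}\label{thmB}
Let $m,n\ge2$ and let $\omega$ satisfy {\bf H1} and {\bf H2}. There are open sets $\mathcal O_1,\mathcal O_2\subset\F$, with $\mathcal O_1\cup\mathcal O_2$ dense in $\F$ and $\mathcal O_2$ dense in a neighborhood of $0$, which have the following property. For each $F\in\mathcal O_1\cup\mathcal O_2$ there is a tubular neighborhood $U$ of $\gamma$ such that, for all $R,S$ and all sufficiently small $\e>0$:
\begin{itemize}
\item[(a)] If $F\in\mathcal O_1$, then every essential torus in $U\times\T^n$ contains a point whose forward orbit leaves $U\times\T^n$.
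\item[(b)] If $F\in\mathcal O_2$, then the maximal invariant set $\A_\e$ of $U\times\T^n$ is compact, attracts $U\times\T^n$, and lies within $O(\se)$ of $\gamma\times\T^n$. Moreover:
\begin{itemize}
\item[(i)] it is not locally connected;
\item[(ii)] its topological dimension is $m+n-1$;
\item[(iii)] the flow on it has topological entropy at least $\e|\log\e|/(3T)$.
\end{itemize}
If $m=2$, then {\rm(i)--(iii)} hold for every compact invariant subset of $\A_\e$ that separates the two boundary components of $\overline U\times\T^n$.
\end{itemize}
\end{mtheorem}

For $m\ge3$, the attractor in (b) thus has larger dimension than the torus predicted by averaging, however strongly $\gamma$ attracts. We do not know whether an invariant essential torus can lie inside $\A_\e$ when $m\geq3$.

Property (i) is reminiscent of the attractors of annulus maps found by Birkhoff \cite{Bi} and Charpentier \cite{Ch}; see \cite{AHV} for a symplectic generalization. Our proof uses the classical pendulum description of a resonance \cite{Ne} and the method of stretching along paths \cite{KY,PZ}. The new ingredients are the following. Once the phases at successive resonances are prescribed, the return map reduces to a product of linear projections. Arbitrarily weak resonances can be inserted to make this product as small as we wish. This, in turn, rules out local connectedness. Only $C^0$ estimates are needed, so the infinitely many remaining resonances can be treated as an error term.

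Section \ref{sec:ts} contains the analytic estimates. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec:proof}.

\subsection{Application to coupled rotators}
Identify $x=(x_1,x_2)$ with $x_1+ix_2$ and consider
\begin{equation}\label{eq:ex}
\dot x=\e\Big((1+i-|x|^2)\,x+\mu\big(e^{i\vf_1}+e^{i\vf_2}\big)\Big),\qquad \dot\vf_1=x_1,\quad\dot\vf_2=x_2 .
\end{equation}
The averaged system has the attracting hyperbolic limit cycle $\gamma(t)=e^{it}$.

\begin{proposition}\label{prop:ex}
There is $\mu_0>0$ such that \eqref{eq:ex} satisfies conclusion {\rm(b)} of Theorem \ref{thmB} for $0<\mu<\mu_0$. For $\mu>1$, it satisfies conclusion {\rm(a)}. In both cases it is torus-free.
\end{proposition}

Proposition \ref{prop:ex} is proved in Section \ref{sec:app}.

\section{Transformed differential system}\label{sec:ts}

From now on, $m,n\ge2$ and $t$ is the slow time, so that \eqref{eq:main} becomes
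\begin{equation}\label{eq:slow}
x'=g(x)+F(x,\vf)+\e R,\qquad \vf'=\e^{-1}\omega(x)+S.
\end{equation}
By a \emph{polynomial} we mean an element $F_0=\sum F_{0,k}(x)e^{ik\cdot\vf}$ of $\F$ with finitely many terms and smooth coefficients. Polynomials are dense in $\F$. We fix one and write
\[
F=F_0+G,\qquad \|G\|_{C^r}\le\delta .
\]
The positive constants $C,c$, and those implied by $O(\cdot)$, do not depend on $\delta,\e,R,S$. The parameter $\e$ is always chosen last. The symbol $o(1)$ denotes a quantity that tends to zero with $\e$, uniformly over the solutions considered.

\subsection{Crossings}
A time $t_*$ is a \emph{crossing} of $F_0$ if $k\cdot a(t_*)=0$ and $\gamma(t_*)\in\operatorname{supp}F_{0,k}$ for some $k$. It is \emph{simple} if the integer vectors orthogonal to $a(t_*)$ form a group $\Z k$, with
\[
\alpha:=k\cdot a'(t_*)>0 .
\]
Letting $u\to0$ in {\bf H1}, we see that $|k\cdot a'|\ge c|k|^{-n}$ at every zero of $k\cdot a$. Under {\bf H1}, therefore, all crossings are simple and there are finitely many in each period.

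For any $t_*$, let $F^*$ be the sum of the terms of $F_0$ with $k\cdot a(t_*)=0$. It vanishes near $\gamma(t_*)$ unless $t_*$ is a crossing. The other terms are removed near $\gamma(t_*)$ by the transformation
\begin{equation}\label{eq:y}
y=x-\e\sum_{k\cdot a(t_*)\ne0}\frac{F_{0,k}(x)e^{ik\cdot\vf}}{i\,k\cdot\omega(x)},
\qquad\text{which gives}\qquad y'=g+F^*+G+o(1).
\end{equation}
At a simple crossing, put $\psi=k\cdot\vf$ and
\[
f(\psi)=F^*(\gamma(t_*),\vf),\qquad p(\psi)=\alpha+k\cdot D\omega(\gamma(t_*))f(\psi).
\]
In the variables $v=k\cdot\omega(y)/\se$ and $\tau=(t-t_*)/\se$, we obtain the perturbed pendulum
\begin{equation}\label{eq:pend}
\frac{d\psi}{d\tau}=v+o(1),\qquad \frac{dv}{d\tau}=p(\psi)+O\big(|x-\gamma(t_*)|+\delta\big)+o(1).
\end{equation}
A simple crossing is \emph{weak} if $p>0$ everywhere. It is \emph{strong} if there is $\psi_*$ such that
\[
p(\psi_*)=0,\qquad p'(\psi_*)>0,\qquad e_*:=\gamma'(t_*)+f(\psi_*)\ne0 .
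\]
In that case, the covector $k\cdot D\omega(\gamma(t_*))$ vanishes on $e_*$ but not on $\gamma'(t_*)$, so $e_*$ is not tangent to $\gamma$.

\begin{lemma}\label{lem:strong}
A simple crossing that is not weak can be made strong by an arbitrarily small change of the polynomial $F_0$.
\end{lemma}
\begin{proof}
The function $p$ has mean $\alpha>0$ and is not everywhere positive, so it has a zero $\psi_*$ with $p'(\psi_*)\ge0$. Take $e_0\neq0$ in the kernel of $k\cdot D\omega(\gamma(t_*))$, and add to $F_0$ the term
\[
\beta\big(\gamma'(t_*)\sin(\psi-\psi_*)+e_0\cos(\psi-\psi_*)\big),\qquad \beta>0\ \text{small}.
\]
This preserves $p(\psi_*)$, adds $\beta\alpha$ to $p'(\psi_*)$, and adds $\beta e_0$ to $e_*$.
\end{proof}

\subsection{Capture at a strong crossing}
The next result is a Wa\.zewski-type argument. It requires neither {\bf H1} nor {\bf H2}.

\begin{proposition}\label{prop:cap}
If $(\omega_0,F_0)$ has a strong crossing, then conclusion {\rm(a)} of Theorem \ref{thmB} holds for all $(\omega,F)$ in a $C^r$-neighborhood of $(\omega_0,F_0)$.
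\end{proposition}
\begin{proof}
Let $k,p,\psi_*,e_*$ be the data of the crossing $t_*$. Formulas \eqref{eq:y} and \eqref{eq:pend} remain valid, with the same harmonics removed, if $\omega$ is $\delta$-close to $\omega_0$. Put
\[
b=\sqrt{p'(\psi_*)},\qquad X=v+b(\psi-\psi_*),\qquad Y=v-b(\psi-\psi_*).
\]
Fix a small $h>0$, and take $\delta$ and the width of $U$ smaller than $h^3$. Denote by $\gamma(s)$ the projection of $x\in U$ onto $\gamma$.

Consider a solution starting in $U\times\T^n$ with $|s-t_*|\le h^2$. During a slow time $2h^2$ we have $x-\gamma(t_*)=O(h^2)$. As long as the solution also stays in the square $|X|,|Y|\le h$,
\[
\frac{dX}{d\tau}=bX+O(h^2),\qquad \frac{dY}{d\tau}=-bY+O(h^2),\qquad y'=e_*+O(h).
\]
It can thus leave the square only through the sides $X=\pm h$, which are crossed transversally outwards. If it stays in the square for a slow time $h^2$, then it is displaced by $h^2e_*+O(h^3)$, so it leaves $U\times\T^n$. It suffices to find such a solution starting on a given essential torus $\mathcal T$.

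Complete $\psi$ to angular coordinates $(\psi,\vartheta)$ on $\T^n$. Let $\mathcal T_0$ be the part of $\mathcal T$ where $|s-t_*|\le h^2$, and let $\mathcal B$ be the part of $\mathcal T_0$ where $|X|,|Y|\le h$. At the ends $s=t_*\pm h^2$ we have $\pm v\ge\alpha h^2/(2\se)$. A linear homotopy from $v$ to $s-t_*$ shows that $(v,\vf):\mathcal T_0\to\R\times\T^n$ has non-zero degree over the points with $v=0$. By excision, the map $(X,Y,\vartheta)$ on $\mathcal B$ has non-zero degree over $(0,0,0)$.

Suppose that every solution starting in $\mathcal B$ leaves the square within a slow time $h^2$. The side of exit defines a continuous function $\sigma:\mathcal B\to\{\pm1\}$, with $h\sigma=X$ where $|X|=h$. The homotopy $((1-u)X+uh\sigma,Y,\vartheta)$, $0\le u\le1$, avoids $(0,0,0)$ on the boundary of $\mathcal B$ in $\mathcal T$. For $u=1$ it avoids this point on all of $\mathcal B$. Hence the degree is zero, a contradiction.
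\end{proof}

\subsection{Localizing the attractor}
For the rest of this section, assume that {\bf H1} holds and that all crossings of $F_0$ are weak.

Let $\Pi_s\subset\R^m$ be the stable subspace of the monodromy of $\gamma$ at $\gamma(s)$. Choose norms $|\cdot|_s$ on $\Pi_s$, smooth and periodic in $s$, which the monodromy contracts by a factor $\lambda<1$. Every $x$ near $\gamma$ can be written uniquely as $\gamma(s)+\zeta$ with small $\zeta\in\Pi_s$. We set $\Delta(x)=|\zeta|_s$. This is a Lipschitz function comparable to the distance to $\gamma$.

\begin{proposition}\label{prop:loc}
If $\delta$ and $d=|x(t_0)-\gamma(t_0)|$ are small enough, then
\begin{equation}\label{eq:lin}
x(t)-\gamma(t)=\xi(t)+O(\se+\delta d+d^2)\qquad\text{for } |t-t_0|\le2T,
\end{equation}
where $\xi$ solves the first equation of \eqref{eq:var} with $\xi(t_0)=x(t_0)-\gamma(t_0)$. Moreover, there are $U=\{\Delta<d_1\}$ and $C_1$ such that $\A_\e$ is compact, attracts $\overline U\times\T^n$, lies in $\{\Delta\le C_1\se\}$, and has zero volume.
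\end{proposition}
\begin{proof}
Consider a time interval of length at most $4T$ on which $\hat d=\max\{\se,\sup|x-\gamma|\}$ is small. We claim that the integral of $F_0$ over any subinterval is $O(\se)$. By compactness, it suffices to check this near each time $t_*$, for each harmonic whose coefficient does not vanish near $\gamma(t_*)$.

If the harmonic $k$ is not resonant at $t_*$, then $|k\cdot\omega(x)|\ge c$. If it is resonant, then $t_*$ is a weak crossing. By \eqref{eq:pend}, the function $k\cdot\omega(y(t))=k\cdot\omega(x(t))+O(\e)$ then has derivative bounded away from zero. In both cases,
\[
\meas\{t:|k\cdot\omega(x(t))|\le u\}\le C(u+\se),
\]
and Lemma \ref{lem:osc}(i) proves the claim.

By Lemma \ref{lem:osc}(ii), the integral of $G$ over any subinterval is $O(\delta\hat d)$. Now
\[
(x-\gamma)'=Dg(\gamma)(x-\gamma)+F+\e R+O(\hat d^2).
\]
Variation of constants and an integration by parts give $x-\gamma=\xi+O(\se+\delta\hat d+\hat d^2)$. By continuity, $\hat d\le C(d+\se)$ on the whole interval $|t-t_0|\le 2T$, and \eqref{eq:lin} follows.

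Fix $\lambda'\in(\lambda,1)$. For small $d_1$ and $\delta$, estimate \eqref{eq:lin} shows that solutions with $\Delta(x(t_0))\le d_1$ satisfy
\[
\Delta(x(t_0+T))\le\lambda'\Delta(x(t_0))+C\se,
\]
and $\Delta(x(t))\le C(\Delta(x(t_0))+\se)$ at intermediate times. This proves the assertions on $\A_\e$, except the last one.

The divergence of \eqref{eq:slow} is $\operatorname{div}g+\operatorname{div}_xF+\operatorname{div}_\vf S+o(1)$, and the two middle terms have zero mean in $\vf$. By Lemma \ref{lem:osc}(ii), its integral over a time $T$ along an orbit of $\A_\e$ equals $\int_0^T\operatorname{div}g(\gamma)\,dt+o(1)<0$. The time-$T$ map thus contracts volume uniformly on the invariant set $\A_\e$, which must have zero volume.
\end{proof}

\subsection{The return map}\label{sec:ret}
\emph{In this subsection, and in Sections \ref{sec:adm}, \ref{sec:wild} and \ref{sec:dense}, we reverse time}, keeping the same notation. Thus $\gamma$ is repelling. The reversal preserves {\bf H1}, {\bf H2}, the functions $p$, the invariant sets, and their entropy.

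Let $Z$ be the space of solutions of \eqref{eq:var} modulo $\R(\gamma',a)$. It has dimension $m+n-1$. Denote by $[\xi,\Phi]_t\in Z$ the class of the solution with value $(\xi,\Phi)$ at time $t$. Translation of time by $T$ induces a linear map $\M$ of $Z$, with $\M[\xi,\Phi]_T=[\xi,\Phi]_0$. It fixes the constant solutions $(0,\Psi)$, and its other eigenvalues are the non-trivial multipliers of $\gamma$. Hence we can write
\[
Z=Z^u\oplus\R^n,\qquad z=(\rho,\Psi),\qquad \M(\rho,\Psi)=(\Lambda\rho,\Psi),
\]
with $\Lambda$ expanding. For $m=2$, $\Lambda$ is a number greater than $1$.

Displacements of the slow variables at time $t$ form the subspace
\[
E_t=\{[\xi,0]_t:\xi\in\R^m\},
\]
which has dimension $m$ because $a(t)\ne0$. Its annihilator $E_t^\perp$ consists of the covectors
\[
\kappa_{k,t}:[\xi,\Phi]_t\mapsto k\cdot\Phi,\qquad k\in\R^n,\quad k\cdot a(t)=0 .
\]

Choose the origin of time so that $0$ is not a crossing. Let $0<t_1<\dots<t_N<T$ be the crossings, with data $k_j,\alpha_j,f_j,p_j$, and put $\kappa_j=\kappa_{k_j,t_j}$. Let $W_j(\psi)=\int_0^\psi p_j$. The pendulum $d\psi/d\tau=v$, $dv/d\tau=p_j(\psi)$ has the first integral
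\begin{equation}\label{eq:theta}
\theta=\big(W_j(\psi)-v^2/2\big)/\alpha_j .
\end{equation}
Since $p_j>0$, each level set of $\theta$ is a single orbit. Along it, define the \emph{scattering function}
\[
V_j(\theta)=\int_{-\infty}^{\infty}[f_j(\psi(\tau)),0]_{t_j}\,d\tau\ \in E_{t_j}.
\]
To compute it, define $q_j$ by $q_j(W_j(\psi)/\alpha_j)=[f_j(\psi),0]_{t_j}/p_j(\psi)$. This function is smooth and $2\pi$-periodic, with zero mean. Let $q_{j,l}$ be its Fourier coefficients. The substitution $u=v^2/(2\alpha_j)$ on the two halves of the orbit gives
\begin{equation}\label{eq:V}
V_j(\theta)=\sqrt{2\alpha_j}\int_0^\infty\frac{q_j(\theta+u)}{\sqrt u}\,du
=\sum_{l\ne0}\sqrt{\frac{2\pi\alpha_j}{|l|}}\;e^{i\pi\operatorname{sgn}(l)/4}\,q_{j,l}\,e^{il\theta}.
\end{equation}
Thus $V_j$ is smooth and $2\pi$-periodic. Moreover, for a covector $\kappa$, the function $\kappa\circ V_j$ is constant only if $\kappa[f_j,0]_{t_j}\equiv0$.

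Let $y$ be given by \eqref{eq:y} with $t_*=0$, and let $\Sigma$ be the local section $\{y\in\gamma(0)+\Pi_0\}$. It is transversal to the flow when $\delta$ is small. We lift $\vf$ to $\R^n$ and use
\[
z=\big[(y-\gamma(0))/\se,\ \se\,\vf\big]_0\in Z
\]
as a coordinate on the lift of $\Sigma$. Let $P$ be the lifted return map.

\begin{proposition}\label{prop:ret}
Given $M,\nu>0$, the following holds for small $\delta$ and $\e$. The map $P$ is defined and uniformly continuous on $\{|\rho|\le M\}$. There are uniformly continuous real functions $\theta_1,\dots,\theta_N$ on this set, and constants $c_j\in\R$ and $c_0\in\R^n\subset Z$ depending on $\e$, such that
\begin{align}
\Big|\se\,\theta_j(z)-c_j-\kappa_j\Big(z+\sum_{i<j}V_i(\theta_i(z))\Big)\Big|&\le\nu,\label{eq:phase}\\
\Big|P(z)-c_0-\M\Big(z+\sum_{i\le N}V_i(\theta_i(z))\Big)\Big|&\le\nu.\label{eq:ret}
\end{align}
\end{proposition}
\begin{proof}
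Constants may depend on $M$. For the solution starting at $z$ at time $0$, put
\[
\xi=\frac{x-\gamma(t)}{\se},\qquad \Phi=\se\,\vf-\frac1{\se}\int_0^ta,\qquad z(t)=[\xi(t),\Phi(t)]_t .
\]
By \eqref{eq:lin}, $\xi=O(1)$ on $[0,2T]$. Hence $(\xi,\Phi)$ solves \eqref{eq:var} with the forcing term $(F/\se,0)+o(1)$. Therefore
\[
z(0)=z+o(1),\qquad z'(t)=\e^{-1/2}[F,0]_t+o(1).
\]
By Lemma \ref{lem:osc}(ii) and an integration by parts, $G$ contributes $O(\delta)$ to $z(t)-z(0)$. To evaluate the contribution of $F_0$, fix a large $L$ and consider the zones $|t-t_j|\le L\se$.

Outside the zones, each harmonic of $F_0$ satisfies $|k\cdot\omega(x(t))|\ge c\min_j|t-t_j|$ wherever its coefficient is non-zero. One integration by parts bounds its contribution by $C/L+o(1)$, with $C$ independent of $L$.

In the $j$-th zone, the non-resonant harmonics contribute $o(1)$, again by integration by parts. The resonant ones contribute
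\[
\int_{-L}^L[f_j(\psi),0]_{t_j}\,d\tau+o(1).
\]
Define $\theta_j(z)$ as the value of \eqref{eq:theta} at $t=t_j$, where $v=O(1)$. By \eqref{eq:pend} and Gronwall's inequality, $(\psi,v)$ stays within $C_L\delta+o(1)$ of the pendulum solution with the same data at $\tau=0$. On that solution $|v|\ge c|\tau|-C$. Since $f_j$ has a periodic primitive, the tails $|\tau|\ge L$ of the integral defining $V_j$ are $O(1/L)$. So the zone contributes $V_j(\theta_j(z))$, with an error of at most $C/L+C_L\delta+o(1)$.

Since $W_j(\psi)/\alpha_j-\psi$ is bounded, we have
\[
\se\,\theta_j(z)=\se\,k_j\cdot\vf(t_j)+o(1)=c_j+\kappa_j(z(t_j))+o(1),\qquad c_j=\frac1{\se}\int_0^{t_j}k_j\cdot a .
\]
Also $\kappa_j[F,0]_t=O(|t-t_j|)$, so $\kappa_j(z(t))$ varies by $o(1)$ in the $j$-th zone. Choosing first $L$, then $\delta$, and then $\e$, we obtain \eqref{eq:phase}.

By transversality, the solution returns to $\Sigma$ at a time $T'=T+\se\,\sigma$ with $\sigma=O(1)$. At that time,
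\[
\Big(\frac{y-\gamma(0)}{\se},\se\,\vf\Big)=(\xi,\Phi)(T')+\sigma\big(\gamma'(0),a(0)\big)+(0,c_0)+o(1),\qquad c_0=\frac1{\se}\int_0^Ta .
\]
Hence $P(z)=c_0+\M z(T')+o(1)$, which gives \eqref{eq:ret}. Finally, $P$ commutes with the deck translations, and these change each $\theta_j$ by a constant. Uniform continuity follows.
\end{proof}

\section{Stretching along paths and proof of the main results}\label{sec:proof}

We first state two key propositions and deduce Theorems \ref{thmA} and \ref{thmB} from them. The propositions are proved in Sections \ref{sec:wild} and \ref{sec:dense}.

\subsection{Admissible polynomials}\label{sec:adm}
Assume {\bf H1}, and let $F_0$ have $N\geq1$ crossings per period, all weak. Given phases $\theta_1^*,\dots,\theta_N^*$, put $v_j=V_j'(\theta_j^*)$ and $v_0=\M v_N$. Suppose that
\begin{equation}\label{eq:trans}
\kappa_j(v_{j-1})\ne0,\qquad j=1,\dots,N.
\end{equation}
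Let $\pi_j$ be the projection of $Z$ onto $H_j=\ker\kappa_j$ along $v_{j-1}$, and set
\[
B=\pi_1\M\,\pi_N\cdots\pi_2\pi_1:\ H_1\to H_1 .
\]
We call $F_0$ \emph{admissible} if the origin of time, the phases, and a norm on $Z$ can be chosen so that \eqref{eq:trans} holds and $\|B\|\le1/4$.

\begin{proposition}\label{prop:wild}
If {\bf H1} holds and $F_0$ is admissible, then conclusion {\rm(b)} of Theorem \ref{thmB} holds for all $F$ in a neighborhood of $F_0$ in $\F$.
\end{proposition}

\begin{proposition}\label{prop:dense}
If {\bf H1} and {\bf H2} hold, then every polynomial whose crossings are all weak is a limit of admissible polynomials.
\end{proposition}

\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}}
Let $\mathcal O_1$ be the union of the neighborhoods given by Proposition \ref{prop:cap}, with $\omega$ fixed, over all polynomials with a strong crossing. Let $\mathcal O_2$ be the union of the neighborhoods given by Proposition \ref{prop:wild}. By Lemma \ref{lem:strong} and Proposition \ref{prop:dense}, every polynomial lies in the closure of $\mathcal O_1\cup\mathcal O_2$, so this set is dense.

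At any crossing we have $\alpha\ge c|k|^{-n}$ and $|p-\alpha|\le C|k|^{1-r}\|F_0\|_{C^r}$, with constants independent of $F_0$. Hence polynomials of small norm have only weak crossings, and $\mathcal O_2$ is dense near $0$. This proves Theorem \ref{thmB}.

Let $m=2$. An essential torus has non-zero intersection number with every path joining the two boundary components of $\overline U\times\T^n$, so it separates them. It is also locally connected. By Theorem \ref{thmB}, it cannot be invariant if $F\in\mathcal O_1\cup\mathcal O_2$. This proves Theorem \ref{thmA}(b).

For Theorem \ref{thmA}(a), Proposition \ref{prop:cap} shows that it suffices to approximate a given pair by one with a strong crossing. Replace $F$ by a polynomial $F_0$, and let $t_*$ be a critical point of the periodic function $a_2/a_1$. Add a small multiple of $\omega_1$ to $\omega_2$ so that the critical value becomes rational. Then add small constants to $\omega_3,\dots,\omega_n$ so that the integer vectors orthogonal to $a(t_*)$ form a group $\Z k$, with $k=(k_1,k_2,0,\dots,0)$. We have $k\cdot a'(t_*)=0$.

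Keeping $a(t_*)$ fixed, we make three more small changes. First, change the derivative of $\omega$ transversal to $\gamma$ so that $k\cdot D\omega(\gamma(t_*))\ne0$. Next, change $F_0$ so that the zero-mean function $k\cdot D\omega(\gamma(t_*))f$ is not identically zero; it then takes negative values. Finally, change $a'(t_*)$ so that $\alpha$ becomes positive, but so small that $p$ still takes negative values. Now $t_*$ is a simple crossing that is not weak, and Lemma \ref{lem:strong} completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:wild}}\label{sec:wild}
Take $U$ and $C_1$ from Proposition \ref{prop:loc}. Choose $M_1$ so that $\Delta>C_1\se$ at the points of $\Sigma$ with $|\rho|>M_1$. The affine map
\[
P_*(z)=c_0+\M\Big(z+\sum_{j}V_j(\theta_j^*)\Big)
\]
acts on the component $\rho$ with a unique fixed point $\rho_*$, which does not depend on $\e$. Set $M=M_1+|\rho_*|+2$. For a small $\eta>0$, consider the boxes
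\[
Q(\bar z)=\{\bar z+w+uv_0:\ w\in H_1,\ |w|\le\eta,\ |u|\le\eta\},
\]
of diameter less than $1$. A \emph{traversing path} of $Q(\bar z)$ is a path in it that joins the faces $u=\pm\eta$. We apply Proposition \ref{prop:ret} with $\nu=\eta^2$.

\begin{lemma}\label{lem:stretch}
If $\eta$ is small enough, the following holds for small $\delta$ and $\e$, and for every $\bar z$ with $|\rho(\bar z)|\le M-1$. Each traversing path of $Q(\bar z)$ has at least $\eta^2/(4\se)$ subpaths that $P$ maps to traversing paths of $Q(P_*(\bar z))$ contained in $\{|w|\le\eta/2\}$. The values of $\theta_1$ on different subpaths differ by at least $\pi$.
\end{lemma}
\begin{proof}
For $z=\bar z+w+u_0v_0$ on the path, put $w_0=w$, $w_j=\pi_jw_{j-1}$, and
\[
\zeta_j=z-\bar z+\sum_{i\le j}\big(V_i(\theta_i(z))-V_i(\theta_i^*)\big).
\]
By Proposition \ref{prop:ret}, there are constants $b_j$ such that
\begin{equation}\label{eq:dev}
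|\se\,\theta_j(z)-b_j-\kappa_j(\zeta_{j-1})|\le\eta^2,\qquad |P(z)-P_*(\bar z)-\M\zeta_N|\le\eta^2 .
\end{equation}
We have $|w_j|\le C\eta$. Fix $K$ large compared with this constant and with the constants in \eqref{eq:trans}, and then take $\eta$ small. We construct nested subpaths such that, on the $j$-th one,
\begin{equation}\label{eq:ind}
\zeta_j=w_j+u_jv_j+O(\eta^2).
\end{equation}
Here, for $j\ge1$, the function $u_j$ is continuous and runs from one end of $[-K\eta,K\eta]$ to the other. For $j=0$, \eqref{eq:ind} holds on the whole path.

Suppose that \eqref{eq:ind} holds for some $j<N$. At the two ends of the subpath, $\kappa_{j+1}(\zeta_j)$ has opposite signs and modulus at least $c\eta$. For $j=0$ this holds because $\kappa_1(w)=0$, and for $j\geq1$ because $K$ is large. By \eqref{eq:dev}, the function $\se\,\theta_{j+1}-b_{j+1}$ takes all values in $[-\eta^2,\eta^2]$. The corresponding range of $\theta_{j+1}$ contains at least $\eta^2/(4\se)$ of the windows
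\[
\theta_{j+1}^*+2\pi l+[-K\eta,K\eta],\qquad l\in\Z .
\]
For each of these, there is a subpath on which $\theta_{j+1}$ stays in the window and joins its ends. On it, \eqref{eq:dev} gives $|\kappa_{j+1}(\zeta_j)|\le2\eta^2$, so
\[
\zeta_j=\pi_{j+1}\zeta_j+O(\eta^2)=w_{j+1}+O(\eta^2).
\]
Taylor's formula for $V_{j+1}$ now gives \eqref{eq:ind} for $j+1$, with $u_{j+1}=\theta_{j+1}-\theta_{j+1}^*-2\pi l$.

On the last subpath,
\[
P(z)-P_*(\bar z)=\M w_N+u_Nv_0+O(\eta^2).
\]
The $H_1$-component of this vector is $Bw+O(\eta^2)$, which has norm at most $\eta/2$. Its $v_0$-component covers $[-\eta,\eta]$, since $K$ is large. One more restriction gives the required subpath. We obtain one such subpath for each window of $\theta_1$.
\end{proof}

Let $\K$ be $\A_\e$ or, if $m=2$, any compact invariant subset of $\A_\e$ that separates the boundary components of $\overline U\times\T^n$. We use the same letter for its lift. Put $z_q=P_*^q(\rho_*,0)$ and $Q_q=Q(z_q)$ for $q\ge0$. Note that $\rho(z_q)=\rho_*$.

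\begin{lemma}\label{lem:both}
Every traversing path of $Q_q$ meets both $\K$ and its complement.
\end{lemma}
\begin{proof}
Since $\kappa_1$ does not vanish on $\R^n\subset Z$, there is $w_*\in H_1$ with $|w_*|=\eta/2$ and $\rho(w_*)\ne0$. The image paths given by Lemma \ref{lem:stretch} also traverse the two boxes $Q(z_{q+1}\pm w_*)$. Apply the lemma repeatedly, starting from each of these boxes. The successive centers have
\[
\rho=\rho_*\pm\Lambda^i\rho(w_*),\qquad i=0,1,\dots,
\]
and we stop as soon as $|\rho|>M-1$. The last box lies in $\{|\rho|>M_1\}$. Hence the given path contains two points $z^\pm$ whose orbits reach $\{|\rho|>M_1\}$ without leaving $U\times\T^n$. These points are not in $\A_\e$.

Iterating Lemma \ref{lem:stretch} along $Q_q,Q_{q+1},\dots$ instead, we obtain a nested sequence of subpaths. A common point has its forward orbit in $U\times\T^n$. Its backward orbit also stays there, by Proposition \ref{prop:loc}. So this point is in $\A_\e$, which settles the case $\K=\A_\e$.

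If $m=2$, then $\Lambda>1$, so the orbits of $z^+$ and $z^-$ reach $\{\Delta>C_1\se\}$ on opposite sides of $\gamma$. The points $z^\pm$ can therefore be joined to different boundary components of $\overline U\times\T^n$ without meeting $\A_\e$. If $\K$ separates these components, then the path between $z^+$ and $z^-$ meets $\K$.
\end{proof}

We now prove properties (i)--(iii) for $\K$.

\smallskip
\noindent\emph{Proof of} (i). Suppose that $\K$ is locally connected. By the flow box theorem, so is $\K\cap\Sigma$. Being a locally compact metric space, it is then locally path connected.

Consider the segment $\{z_0+uv_0:|u|\le2\eta\}$. By compactness, any two sufficiently close points of $\K$ on this segment are joined by a path in $\K\cap\Sigma$ of diameter as small as we wish. Divide the segment into finitely many short pieces. In each piece that meets $\K$, replace the part between its first and last points in $\K$ by such a path.

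The new path contains a traversing path of $Q_0$. Its parameter interval is a finite union of intervals, each of which is mapped either into $\K$ or into the complement of $\K$. On the other hand, for every $q$, Lemma \ref{lem:stretch} provides $2^q$ subpaths, with disjoint parameter intervals, that $P^q$ maps to traversing paths of $Q_q$. By Lemma \ref{lem:both} and invariance, each of them meets both $\K$ and its complement. This is impossible for large $q$.

\smallskip
\noindent\emph{Proof of} (ii). We use two facts from \cite[Chapter IV]{HW}. A subset of $\R^d$ with empty interior has dimension at most $d-1$, and a subset of dimension at most $d-2$ does not disconnect a connected open subset of $\R^d$.

Since $\K$ has zero volume, $\dim\K\le m+n-1$. Suppose that $\dim\K\le m+n-2$, and take a short open flow box over $\{z_0+w+uv_0:|w|<\eta,\ |u|<2\eta\}$. The complement of $\K$ in this flow box is open, dense and connected. It thus contains a path from $\{u<-\eta\}$ to $\{u>\eta\}$. Projecting along the flow, we get a traversing path of $Q_0$ that avoids $\K$. This contradicts Lemma \ref{lem:both}.

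\smallskip
\noindent\emph{Proof of} (iii). Let $N_\e=\eta^2/(4\se)$. By Lemmas \ref{lem:stretch} and \ref{lem:both}, for each $q$ there are at least $N_\e^q$ points of $\K\cap Q_0$ such that, for any two of them, the values of $\theta_1\circ P^i$ differ by at least $\pi$ for some $i<q$.

By uniform continuity, there is $d_\e>0$ with the following property. If two points are at distance at most $d_\e$, then their values of $\theta_1$ differ by less than $\pi$, and the distance between their images under $P$ is less than half the shortest deck translation. A proportion of our points, independent of $q$, lies in a single set of diameter $d_\e$. For two such points, consider the first iterate at which their distance exceeds $d_\e$. It occurs before time $q$, and at that iterate the distance is the same as in the quotient.

Hence the return map on $\K\cap\Sigma$ has entropy at least $\log N_\e$. The flow on $\K$ is a suspension of this map, with return time $(T+o(1))/\e$ in the time of \eqref{eq:main}. By Abramov's formula and the variational principle, its entropy is at least
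\[
\frac{\e\log N_\e}{T+o(1)}\ \ge\ \frac{\e|\log\e|}{3T}.
\]
This completes the proof of Proposition \ref{prop:wild}. \qed

\subsection{Proof of Proposition \ref{prop:dense}}\label{sec:dense}
Condition {\bf H2} implies that, for every open interval $I\subset J$,
\begin{equation}\label{eq:ctrl}
\sum_{t\in I}E_t=Z,\qquad \bigcap_{t\in I}E_t=\{0\}.
\end{equation}
Indeed, a covector that vanishes on all these $E_t$ equals $\kappa_{k,t}$ for each $t\in I$, where $k$ is its restriction to $\R^n$. Then $k\cdot a\equiv0$ on $I$, so $k=0$. Also, the class of a solution lies in $E_t$ exactly when $\Phi(t)\in\R\,a(t)$.

A \emph{chain} in $I$ starting from $e_0\in Z\setminus\{0\}$ is a finite sequence of triples $(s_i,\mu_i,e_i)$, $1\le i\le q$, with $s_1<\dots<s_q$ in $I$ and
\[
\mu_i\in E_{s_i}^\perp,\qquad e_i\in E_{s_i}\setminus\{0\},\qquad \mu_i(e_{i-1})\ne0 .
\]
Its \emph{product} is the map obtained by applying, for $i=1,\dots,q$ in turn, the projection onto $\ker\mu_i$ along $e_{i-1}$.

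\begin{lemma}\label{lem:chain}
Given an open interval $I\subset J$, a vector $e_0\ne0$, and a covector $\kappa\ne0$, there is a chain in $I$ starting from $e_0$ whose product is zero and whose last vector satisfies $\kappa(e_q)\ne0$.
\end{lemma}
\begin{proof}
Consider a chain, possibly empty, with last vector $e$, and let $W$ be the image of its product. Define its \emph{rank} as the dimension of $(W+\R e)/\R e$. Extending the chain cannot increase the rank, because the next projection kills $e$. We show that a positive rank can be lowered.

Take $w\in W\setminus\R e$. By \eqref{eq:ctrl} and continuity, there is an open interval $I'\subset I$, to the right of all times used so far, on which $e\notin E_t$. By \eqref{eq:ctrl} again, we can write
\[
w+e'_1+\dots+e'_l=0,\qquad e'_i\in E_{s'_i},\qquad s'_1<\dots<s'_l\ \text{ in } I',
\]
with $l$ minimal. Put $e'_0=e$ and $w_i=w+e'_1+\dots+e'_i$. By minimality and the choice of $I'$, we have $e'_{i-1}\notin E_{s'_i}$ for all $i$.

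We append triples one at a time. Before step $i$, the last vector will be $e'_{i-1}$, and the image of $w$ under the appended projections will be $w_{i-1}$ modulo $\R e'_{i-1}$. There are two cases.

Suppose that $w_{i-1}$ and $e'_{i-1}$ are independent modulo $E_{s'_i}$. Choose $\mu\in E_{s'_i}^\perp$ with $\mu(w_{i-1})=0$ and $\mu(e'_{i-1})=1$, and append $(s'_i,\mu,e'_i)$. The image of $w$ becomes $w_{i-1}=w_i-e_i'$, and we continue.

Otherwise, $w_{i-1}+\beta e'_{i-1}\in E_{s'_i}$ for some $\beta\in\R$. This happens for $i=l$ at the latest, since $w_{l-1}=-e'_l$. Choose any $\mu\in E_{s'_i}^\perp$ with $\mu(e'_{i-1})=1$. The image of $w$ becomes $w_{i-1}+\beta e'_{i-1}$. Append $(s'_i,\mu,e')$, where $e'$ spans a line of $E_{s'_i}$ containing this vector, and stop. The rank has decreased.

After finitely many repetitions, the rank is zero, that is, $W\subset\R e$. By \eqref{eq:ctrl}, there is a later time $s\in I$ with $e\notin E_s$ and $\kappa|_{E_s}\ne0$. Append $(s,\mu,e')$ with $\mu(e)\ne0$ and $\kappa(e')\ne0$.
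\end{proof}

To realize chains by resonances, we use two observations.

First, \emph{a crossing can be inserted with any prescribed direction of scattering}. Suppose that $s$ is not a crossing, that $k\cdot a(s)=0$ for a primitive $k\in\Z^n$, and that $e=[\xi,0]_s\neq0$. Add to $F_0$ the term
\begin{equation}\label{eq:bump}
\beta\,\chi(x)\,\xi\cos(k\cdot\vf),
\end{equation}
where $\chi$ is a bump function with $\chi(\gamma(s))=1$ and sufficiently small support. For small $\beta\ne0$, this creates exactly one new crossing per period, at $s$. The new crossing is weak, and the data of the old ones are unchanged. By \eqref{eq:V}, the new scattering function is non-constant and takes values in $\R e$.

Second, \emph{resonances are dense}. Suppose that $a(t)$ and $a'(t)$ are independent. Any real vector $k\perp a(t)$ can be approximated by one that also satisfies $k\cdot a'(t)\ne0$. For any rational vector $\tilde k$ close to the latter, $\tilde k\cdot a$ has a zero near $t$. Thus every pair $(t,\mu)$ with $\mu\in E_t^\perp$ is a limit of pairs $(s,\kappa_{\tilde k,s})$ with $\tilde k\ne0$ rational.

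Now let $F_0$ have only weak crossings. We make it admissible in three steps, each of which is an arbitrarily small perturbation.

\smallskip
\noindent\emph{Step 1.} By {\bf H2}, the vectors $a$ and $a'$ are independent on some short interval $J'\subset J$. Insert two crossings in $J'$. Whenever two cyclically consecutive crossings have parallel vectors $k_j$, insert another crossing shortly after the first one. This is possible because $a$ and $a'$ are independent near any crossing. The new vector is not parallel to $k_j$, because the zeros of $k_j\cdot a$ are isolated.

Now consecutive crossings have non-parallel vectors, and two consecutive ones, $t_b<t_{b+1}$, lie in $J'$. Choose the origin of time outside $[t_b,t_{b+1}]$.

\smallskip
\noindent\emph{Step 2.} Write $\kappa_{N+1}=\kappa_1\circ\M$ and $k_{N+1}=k_1$. Since $[\gamma'(t_j),a(t_j)]_{t_j}=0$, condition {\bf H1} gives
\[
\kappa_{j+1}[\gamma'(t_j),0]_{t_j}=-k_{j+1}\cdot a(t_j)\ne0 .
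\]
Adding terms of the form \eqref{eq:bump} with $s=t_j$, $k=k_j$ and $\xi=\gamma'(t_j)$, we can therefore arrange that $\kappa_{j+1}[f_j,0]_{t_j}\not\equiv0$ for all $j$. By \eqref{eq:V}, there are phases $\theta_j^*$ that satisfy \eqref{eq:trans}. Fix them, and fix a norm on $Z$.

\smallskip
\noindent\emph{Step 3.} Apply Lemma \ref{lem:chain} with $I=(t_b,t_{b+1})$, $e_0=v_b$ and $\kappa=\kappa_{b+1}$. Approximate the resulting chain by one whose covectors come from rational vectors. The open conditions $\mu_i(e_{i-1})\ne0$ and $\kappa(e_q)\neq0$ persist. Insert the corresponding crossings by means of \eqref{eq:bump}, and choose phases at which their scattering functions have non-zero derivative.

Then \eqref{eq:trans} holds for the enlarged list of crossings. The projections $\pi_j$ depend only on the lines $\R v_{j-1}$ and the hyperplanes $H_j$, and not on the amplitudes $\beta$. So the new map $B$ has the product of the approximating chain as a factor. As the approximation improves, this factor tends to zero and the other factors stay bounded. Hence $\|B\|\le1/4$ for a good enough approximation. \qed

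\section{Absence of invariant tori for coupled rotators}\label{sec:app}

We prove Proposition \ref{prop:ex}. For system \eqref{eq:ex} we have $T=2\pi$ and $a(t)=e^{it}$, so {\bf H1} holds. The term $F_0=\mu(e^{i\vf_1}+e^{i\vf_2})$ is a polynomial. Its crossings are the multiples of $\pi/2$, and at each of them $\alpha=1$ and $f(\psi)=\mu e^{\pm i\psi}$.

At $t_*=0$ we have $k=(0,1)$ and $p(\psi)=1+\mu\sin\psi$. If $\mu>1$, then $p$ has a zero $\psi_*$ with $\cos\psi_*>0$, and
\[
e_*=i+\mu e^{i\psi_*}=\mu\cos\psi_*\ne0 .
\]
The crossing is strong, and Proposition \ref{prop:cap} applies.

If $0<\mu<1$, then all crossings are weak. In the original direction of time, the solutions of \eqref{eq:var} are
\[
\xi=\sigma\,ie^{it}+\rho\,e^{(i-2)t},\qquad \Phi=\sigma\,e^{it}+\rho\,\frac{e^{(i-2)t}}{i-2}+\Psi,
\]
with $\sigma,\rho\in\R$ and $\Psi\in\mathbb C$. Thus $Z$ is three-dimensional, and $E_t$ is the plane
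\[
\operatorname{Im}(\Psi e^{-it})=\tfrac15\,\rho\,e^{-2t}.
\]
Adding the equations for $t$ and $t+\pi$ gives $\rho=0$. It follows that
\begin{equation}\label{eq:three}
E_t\cap E_{t+\pi/2}\cap E_{t+\pi}=\{0\}.
\end{equation}

Now reverse time and number the four crossings as in Section \ref{sec:ret}. Property \eqref{eq:three} is preserved, and $H_j=E_{t_j}$. By \eqref{eq:V}, as $\mu\to0$ the curve $V_j/\mu$ converges in $C^1$ to a regularly parametrized ellipse in $H_j$. For small $\mu$, the vector $v_j=V_j'(\theta_j^*)$ is therefore non-zero and can be given any direction in $H_j$.

Choose $v_2\in H_1\cap H_2$. By \eqref{eq:three}, $v_2\notin H_3$. Consecutive planes are distinct, so the other $v_j$ can be chosen to satisfy \eqref{eq:trans}. Since $v_1\in H_1$, the projection $\pi_2$ maps $H_1$ onto $H_1\cap H_2=\R v_2$, which is the kernel of $\pi_3$. Hence $B=0$. So $F_0$ is admissible, and Proposition \ref{prop:wild} applies.

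In both cases, the system is torus-free by the argument given for Theorem \ref{thmA}(b). \qed

\section*{Appendix: Technical lemmas}

\begin{lemma}\label{lem:osc}
Let $(x,\vf)$ be a solution of \eqref{eq:slow} on an interval $I$ of length at most $4T$, and let $d\ge\se$.
\begin{itemize}
\item[(i)] Let $k\in\Z^n\setminus\{0\}$ and $A\ge1$. Suppose that
\[
\meas\{t\in I:|k\cdot\omega(x(t))|\le u\}\le A(u+d)\qquad\text{for all } u>0.
\]
Then, for every $h\in C^1(D)$,
\[
\Big|\int_Ih(x)e^{ik\cdot\vf}\,dt\Big|\le CA|k|\,\|h\|_{C^1}\,d .
\]
\item[(ii)] Suppose that {\bf H1} holds and that $|x(t)-\gamma(t)|\le d$ on $I$. Then, for every $G$ of class $C^{r-1}$ with zero mean in $\vf$,
\[
\Big|\int_IG(x,\vf)\,dt\Big|\le C\|G\|_{C^{r-1}}\,d .
\]
\end{itemize}
The constants, and the required smallness of $\e$, do not depend on $k$.
\end{lemma}
\begin{proof}
(i) Let $\Omega=k\cdot\omega(x(t))$ and $\chi=\Omega/(\Omega^2+d^2)$. The hypothesis gives
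\[
\int_I\frac{dt}{\Omega^2+d^2}\le\int_0^\infty A(u+d)\,\frac{2u\,du}{(u^2+d^2)^2}\le\frac{CA}{d}.
\]
From \eqref{eq:slow} we get the identity
\[
e^{ik\cdot\vf}=\frac{d^2\,e^{ik\cdot\vf}}{\Omega^2+d^2}-i\e\chi\,\big(e^{ik\cdot\vf}\big)'-\e\chi\,(k\cdot S)\,e^{ik\cdot\vf}.
\]
Multiply it by $h(x)$, where we may assume $\|h\|_{C^1}=1$, and integrate. The first term contributes at most $CAd$.

We integrate the second term by parts, using $|\chi|\le1/(2d)$ and $|\chi'|\le C|k|/(\Omega^2+d^2)$. It contributes at most $CA|k|\e/d\le CA|k|d$.

By the Cauchy--Schwarz inequality, $\int_I|\chi|\le C\sqrt{A/d}$. So the third term contributes at most $CA|k|\,d\,\e^{1/4}\sup|S|$. This proves (i).

(ii) By {\bf H1}, the hypothesis of (i) holds with $A=C|k|^{n+1}$. The Fourier coefficients of $G$ satisfy $\|G_k\|_{C^1}\le C|k|^{2-r}\|G\|_{C^{r-1}}$. The series $\sum_{k\ne0}|k|^{n+4-r}$ converges because $r\ge2n+5$.
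\end{proof}

\begin{lemma}\label{lem:typical}
There is a smooth map $\omega_*$ such that, for every smooth $\omega$, conditions {\bf H1} and {\bf H2} hold for $\omega+\beta\omega_*+b$ for Lebesgue almost every $(\beta,b)\in\R\times\R^n$.
\end{lemma}
\begin{proof}
We first show that, for any frequency map $\omega$, condition {\bf H1} holds for $\omega+b$ for almost every $b$. If $k$ and $\tilde k$ are independent, then the curve $(k\cdot a,\tilde k\cdot a)$ has zero area. So for almost every $b$ it misses the point $-(k\cdot b,\tilde k\cdot b)$. This gives the rank condition.

Let $\lambda_k$ be the image of Lebesgue measure on $[0,T]$ under $k\cdot a$, and let
\[
\lambda_k^*(\zeta)=\sup_{u>0}\frac{\lambda_k([\zeta-u,\zeta+u])}{u}.
\]
The Hardy--Littlewood inequality gives $\meas\{\lambda_k^*>A\}\le C/A$. Hence the set of $b$ in a fixed ball with $\lambda_k^*(-k\cdot b)>C_0|k|^n$ has measure at most $C/(C_0|k|^{n+1})$. Summing over $k$ and letting $C_0\to\infty$, we obtain the measure estimate for almost every $b$.

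For {\bf H2}, complete $\gamma'$ to a basis $\gamma',\xi_1,\dots,\xi_{m-1}$ of solutions of the first equation in \eqref{eq:var}. Put $\Phi^l(t)=\int_0^tD\omega(\gamma)\xi_l$. Every solution of \eqref{eq:var} has $\Phi=\sigma a+\sum_l\rho_l\Phi^l+\Psi$, with constant $\sigma,\rho_l,\Psi$. Let $\mathcal W(\omega)$ be the product of the Wronskians at $t=0$ of the two families
\[
a_1,\dots,a_n\qquad\text{and}\qquad a_1,\ a_2,\ a_1\Phi^l_2-a_2\Phi^l_1\quad(1\le l\le m-1).
\]

Suppose that $\mathcal W(\omega)\ne0$. Then both families are linearly independent on every subinterval of a neighborhood $J$ of $0$. In particular, the vectors $a(t)$ span $\R^n$ on each such subinterval. If $\Phi(t)\in\R\,a(t)$ on one of them, then the identity $a_1\Phi_2-a_2\Phi_1=0$ forces all $\rho_l$ to vanish. Then $\Psi\in\R\,a(t)$ on that subinterval, so $\Psi=0$. Thus {\bf H2} holds.

The values of a map along $\gamma$ and its transversal derivatives can be prescribed independently. So there is $\omega_*$ for which, near $t=0$,
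\[
a=(1,t,\dots,t^{n-1}),\qquad \Phi^l=(0,t^{l+1},0,\dots,0).
\]
For this map, $\mathcal W(\omega_*)\ne0$. Since $\mathcal W$ is a homogeneous polynomial in $\omega$, the function $\mathcal W(\omega+\beta\omega_*+b)$ is a non-zero polynomial in $(\beta,b)$. It therefore vanishes only on a null set. Fubini's theorem completes the proof.
\end{proof}

\end{document}
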